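# A short proof that involutory Hopf group-coalgebras give invariants of flat bundles over 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virelizier extended Kuperberg's invariant of 3-manifolds to pointed flat $\pi$-bundles. His proof rests on the structure theory of Hopf $\pi$-coalgebras and on a colored Reidemeister–Singer theorem. We prove the full theorem from the Hopf axioms and the ordinary Reidemeister–Singer theorem. Two trace computations replace the structure theory. The colors are read off from a section of the bundle, and one auxiliary circle takes care of the base point.

## 1. The theorem

### The algebra

Let $\pi$ be a group and $\Bbbk$ a field. A *Hopf $\pi$-coalgebra*, a notion due to Turaev, is a family of unital $\Bbbk$-algebras $H_\alpha$, $\alpha\in\pi$, some of which may be zero. It carries algebra maps $\Delta_{\alpha,\beta}:H_{\alpha\beta}\to H_\alpha\otimes H_\beta$ and $\varepsilon:H_1\to\Bbbk$, which are coassociative and counital, and linear maps $S:H_\alpha\to H_{\alpha^{-1}}$ such that

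$$S(x_1)x_2=\varepsilon(x)1,\qquad x_1S(x_2)=\varepsilon(x)1\qquad(x\in H_1).\tag{1}$$

Here $x_1\otimes\cdots\otimes x_n$ denotes an iterated coproduct, with summation understood. Elements of $H_\alpha$ have *degree* $\alpha$. In (1), $x_1$ and $x_2$ have any two mutually inverse degrees.

**Throughout, each $H_\alpha$ is finite-dimensional, $S^2=\mathrm{id}$, and $d=\dim H_1$ is nonzero in $\Bbbk$.**

The *support* $G=\{\alpha:H_\alpha\ne0\}$ is a subgroup of $\pi$, because $S$ is bijective and $\Delta(1)=1\otimes1$. One calls $H$ *crossed* if $\pi$ acts on it by algebra isomorphisms $\varphi_\beta:H_\alpha\to H_{\beta\alpha\beta^{-1}}$ preserving $\Delta$ and $\varepsilon$.

Define $T:H_\alpha\to\Bbbk$ and $C\in H_1$ by

$$T(b)=\operatorname{Tr}_{H_\alpha}(x\mapsto xb),\qquad \psi(C)=\operatorname{Tr}_{H_1}\bigl(x\mapsto x_1\psi(x_2)\bigr)\quad\text{for all }\psi\in H_1^*.$$

Note that $T(ab)=T(ba)$.

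### The invariant

A *colored system* $D=(\Sigma,U,L)$ consists of a closed oriented surface $\Sigma$ and two transverse finite families of disjoint oriented circles, called *upper* and *lower*. Each upper circle $u\in U$ has a *color* $\alpha_u\in\pi$.

A crossing of a path $\gamma$ with $u$ is *positive* if $(\dot\gamma,\dot u)$ is a positive basis. The path reads the letter $\alpha_u$ at a positive crossing and $\alpha_u^{-1}$ at a negative one. Its *word* $w(\gamma)\in\pi$ is the ordered product of these letters. We require $w(l)=1$ for every $l\in L$.

Choose a starting point on each circle. If a lower circle $l$ has successive crossings $c_1,\dots,c_n$, let $\Delta_l$ be the iterated coproduct on $H_1$ whose degrees are the letters of $l$. (For $n=0$, put $\Delta_l=\varepsilon$.) Write

$$\Delta_l(C)=x_{c_1}\otimes\cdots\otimes x_{c_n}.$$

Put $y_c=x_c$ if $c$ is positive and $y_c=S(x_c)$ if $c$ is negative. Then $y_c\in H_{\alpha_u}$ for $c\in u$, and we define

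$$Z(D)=\prod_{u\in U}T\Bigl(\,\prod_{c\in u}y_c\Bigr).$$

The inner product is taken in order along $u$, and an empty product is $1\in H_{\alpha_u}$. If some color lies outside $G$, then $Z(D)=0$.

Let $M$ be a closed connected oriented 3-manifold. In a *Heegaard diagram* $(\Sigma,U,L)$ of $M$, the surface $\Sigma\subset M$ separates an upper and a lower handlebody of genus $g$, and is oriented as the boundary of the lower one. Each of $U$ and $L$ bounds $g$ disjoint discs that cut the corresponding handlebody into a ball.

Let $\xi=(\tilde M\to M)$ be a flat $\pi$-bundle, that is, a principal bundle for the discrete group $\pi$, acting on the left. Let $\tilde p\in\tilde M$ lie over $p$. The *monodromy* $f:\pi_1(M,p)\to\pi$ is defined by the rule that the lift of $\gamma$ starting at $\tilde p$ ends at $f(\gamma)\tilde p$.

Take a Heegaard diagram $D$ with $p\in\Sigma\setminus(U\cup L)$ and orient its circles. Color $u$ by $f(\gamma_u)$, where $\gamma_u$ is a loop in $\Sigma$ based at $p$ whose only crossing with $U$ is a positive crossing with $u$. Set

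$$K_H(\xi,\tilde p)=d^{-g}Z(D).$$

**Theorem.**

- **(a)** $K_H(\xi,\tilde p)$ is independent of all choices. It is invariant under equivalence of pointed flat bundles, that is, under pointed equivariant homeomorphisms covering orientation-preserving homeomorphisms of the bases.
- **(b)** It depends on $\tilde p$ only through its path component in $\tilde M$.
- **(c)** It is independent of $\tilde p$ if $H$ is crossed, or $\pi$ is abelian, or the monodromy is surjective.
- **(d)** For every $H$ as above, $K_H(\xi,\beta\tilde p)=K_H(\xi,\tilde p)$ for all $\beta\in G$.

Parts (a)–(c) are the main theorem of Virelizier [V1, §3.3], with the same hypotheses and the same invariant. Part (d) is a by-product of our proof.

### Previous proofs

For $\pi=1$ the theorem is due to Kuperberg [K1]. His proof uses the existence of integrals and a trace formula of Larson and Radford [LR]. Kashaev and Virelizier [KV] extended that case to symmetric monoidal categories.

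For general $\pi$, the proof in [V1] invokes twelve numbered results of [V2]. These depend on the existence and uniqueness of $\pi$-integrals, and they include Radford-type formulas and criteria for semisimplicity and cosemisimplicity. The proof then carries the base point and the loops $\gamma_u$ through every Heegaard move to obtain a colored Reidemeister–Singer theorem.

Sözer and Virelizier [SV] recently generalized the invariant to flat 2-bundles. They use crossed complexes, a colored Reidemeister–Singer theorem, and integrals of Hopf crossed-module coalgebras. Their invariant is defined for unpointed bundles, so I claim no priority for dispensing with a crossing.

### What is new

The contribution is the proof, which is simpler in three respects.

1. **No structure theory is used.** Two trace computations give an explicit inverse for the symmetric form $T(ab)$. The remaining properties of $T$ and $C$ follow by linear algebra. We need no existence or uniqueness theorem for integrals, and no semisimplicity, cosemisimplicity or unimodularity.
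2. **No loops are tracked.** The colors are the jumps of a section of $\xi$, and a move only changes the section locally.
3. **No base point is tracked.** Sweeping one auxiliary circle across $\Sigma$ conjugates all the colors. Hence the unpointed Reidemeister–Singer theorem suffices, and (a), (b) and (d) are proved together.

Constructing integrals directly from traces is known for ordinary Hopf algebras; see Kuperberg [K2], Van Daele [VD] and the account in [KR]. Lemma 1 is a graded argument of that kind. The local checks in Proposition 4 are those of [K1] and [V1], given here in formulas. Redundant circles already appear in [K1].

We use the following classical result, as does [V1]. Slides and stabilizations are recalled in §3.

**Reidemeister–Singer theorem** (see [La, Theorem 1.1(2)]). *Any two Heegaard diagrams of $M$ are related by finitely many ambient isotopies of $M$, isotopies of $U$ or $L$ in $\Sigma$, slides, stabilizations, and inverses of these moves.*

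As usual in dimension three, where every homeomorphism is isotopic to a diffeomorphism, we work smoothly.

## 2. Two traces

We first recall the elementary antipode rules:

$$S(ab)=S(b)S(a),\qquad \Delta S(a)=S(a_2)\otimes S(a_1),\qquad S(1)=1,\qquad \varepsilon S=\varepsilon.\tag{2}$$

As for ordinary Hopf algebras, the first two follow by using (1) to simplify each of

$$S(a_1b_1)\,a_2b_2\,S(b_3)S(a_3)\qquad\text{and}\qquad \Delta S(a_1)\cdot\bigl(a_2S(a_5)\otimes a_3S(a_4)\bigr)$$

in two ways. The last two follow from (1) by setting $x=1$ and by applying $\varepsilon$. Applying $S$ to (1) and using $S^2=\mathrm{id}$ gives

$$S(x_2)x_1=\varepsilon(x)1,\qquad x_2S(x_1)=\varepsilon(x)1.\tag{3}$$

Below we use that $\operatorname{Tr}(AB)=\operatorname{Tr}(BA)$, and that a map $x\mapsto\psi(x)v$ has trace $\psi(v)$.

**Lemma 1.** *If $b\in H_{\alpha\beta}$ and $\Delta_{\alpha,\beta}(b)=b_1\otimes b_2$, then*

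$$b_1T(b_2)=T(b)\,1_\alpha.\tag{4}$$

*Proof.* Fix $\psi\in H_\alpha^*$ and define

$$A:H_{\alpha\beta}\to H_\alpha\otimes H_\beta,\qquad A(y)=\Delta_{\alpha,\beta}(yb),$$

$$B:H_\alpha\otimes H_\beta\to H_{\alpha\beta},\qquad B(x\otimes z)=\psi\bigl(S(z_1)x\bigr)\,z_2,$$

where $z_1,z_2$ have degrees $\alpha^{-1},\alpha\beta$.

By (3), $B\Delta(y)=\psi(S(y_2)y_1)\,y_3=\psi(1)y$. Hence $BA(y)=\psi(1)yb$, and $\operatorname{Tr}(BA)=\psi(1)T(b)$.

In the other order,

$$AB(x\otimes z)=\psi\bigl(S(z_1)x\bigr)\,z_2b_1\otimes z_3b_2,$$

where $z_1,z_2,z_3$ have degrees $\alpha^{-1},\alpha,\beta$. Taking the trace over the first factor leaves the map

$$z\mapsto\psi\bigl(S(z_1)z_2b_1\bigr)\,z_3b_2=\psi(b_1)\,zb_2.$$

So $\operatorname{Tr}(AB)=\psi(b_1)T(b_2)$. Since $\psi$ is arbitrary, (4) follows. ∎

**Lemma 2.** *We have*

$$T(bC)=d\,\varepsilon(b)\qquad(b\in H_1),\tag{5}$$

$$S(C_1)\,T(bC_2)=d\,b\qquad(b\in H_\beta),\tag{6}$$

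*where $C_1,C_2$ have degrees $\beta^{-1},\beta$.*

*Proof.* Let $b\in H_\beta$ and $x\in H_{\alpha\beta}$, and let $x_1,x_2$ have degrees $\alpha,\beta$. By (1) and then (4),

$$x_1T(bx_2)=S(b_1)\,b_2x_1\,T(b_3x_2)=S(b_1)\,T(b_2x),\tag{7}$$

where $b_1$ has degree $\alpha^{-1}$.

Put $\alpha=\beta=1$ and take the trace of (7) as a linear map of $x$. By (3), this gives

$$T(bC)=T(b_2S(b_1))=d\,\varepsilon(b).$$

Now put $\alpha=\beta^{-1}$ and $x=C$ in (7). By (5), $C_1T(bC_2)=d\,S(b)$. Applying $S$ gives (6). ∎

**Corollary 3.** *Let $\tau$ denote the flip of tensor factors.*

- **(i)** $T(C)=d$, and $T(1_\beta)=d$ for $\beta\in G$.
- **(ii)** $aC=\varepsilon(a)C$ for $a\in H_1$.
- **(iii)** $TS=T$.
- **(iv)** $S(C)=C$.
- **(v)** $\Delta_{\beta^{-1},\beta}(C)=\tau\Delta_{\beta,\beta^{-1}}(C)$.

*Proof.* For (i), put $b=1$ in (5), and in (4) with degrees $\beta,1$.

Equation (6) says that the symmetric form $\langle a,b\rangle=T(ab)$ on $H_\beta$ is nondegenerate, and that

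$$\Omega_\beta=S(C_1)\otimes C_2\in H_\beta\otimes H_\beta$$

is $d$ times its inverse tensor. In particular, $\tau\Omega_\beta=\Omega_\beta$.

(ii) By (5), both sides pair with any $b$ to give $d\,\varepsilon(b)\varepsilon(a)$.

(iii) Since $\langle xb,y\rangle=\langle x,by\rangle$, left and right multiplication by $b$ are adjoint. Both therefore have trace $T(b)$. The map $S$ conjugates left multiplication by $b$ to right multiplication by $S(b)$.

(iv) Apply $\varepsilon\otimes\mathrm{id}$ to $\Omega_1=\tau\Omega_1$.

(v) By (iii), $S:H_\beta\to H_{\beta^{-1}}$ is an isometry. Hence $(S\otimes S)\Omega_\beta=\Omega_{\beta^{-1}}=\tau\Omega_{\beta^{-1}}$. Apply $\mathrm{id}\otimes S$ to the first and last terms. ∎

## 3. Moves on colored systems

By Corollary 3(v) and $T(ab)=T(ba)$, the scalar $Z(D)$ does not depend on the starting points of the circles.

We consider isotopies of $U$ or $L$, together with the following moves.

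- **Reversal.** Reverse the orientation of a circle. If it is upper, invert its color.
- **Slide.** Let $u\neq v$ belong to the same family. Take a parallel copy $v^+$ of $v$, so that $v$ and $v^+$ bound a thin annulus. Join $u$ to $v^+$ by a band that otherwise misses the annulus and the family. Replace $u$ by its band sum $u'$ with $v^+$, oriented like $u$. For upper circles, $u'$ keeps the color of $u$, and $v$ is recolored so that *a short path across the annulus, away from the band, keeps its word*.
- **Stabilization.** Replace a disc missing $U\cup L$ by a punctured torus. It carries an upper circle of color $1$ and a lower circle, which cross once. For a diagram in $M$, this is done in the standard way inside a small ball.

**Proposition 4.** *Reversals, isotopies and slides preserve $Z$. A stabilization multiplies $Z$ by $d$.*

*Proof.* **Reversal.** Reversing an upper circle preserves each $x_c$ and changes the signs of its crossings. Its factor $T(y_{c_1}\cdots y_{c_n})$ becomes $T(S(y_{c_n})\cdots S(y_{c_1}))$, which is the same because $TS=T$.

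Reversing a lower circle replaces each of its $x_c$ by $S(x_c)$, by (2) and $S(C)=C$. It also changes the signs of its crossings, so the $y_c$ are unchanged.

**Isotopy.** A generic isotopy changes the crossings only by creating or removing bigons. The two corners of a bigon have opposite signs and are consecutive on both circles. By coassociativity they carry $x_1\otimes x_2$, where $x$ is a factor of degree $1$ in a coproduct of $C$. The upper circle multiplies them into one of the four expressions in (1) and (3), giving $\varepsilon(x)1$. By the counit axiom, this deletes both crossings.

**Slides.** Push the sliding circle along the band. We may then assume that the other family misses the band and crosses the annulus in short arcs. Start the circles involved at the band. Using reversals, orient the sliding circle so that the band sum runs along the annulus in the same direction as the other circle. We are still free to reverse both circles together.

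*An upper circle $u$ slides over $v$.* Choose orientations so that at positive crossings a lower circle meets $v^+$ just before $v$. Write the old colors of $u,v$ as $\alpha,\alpha\beta$. The new colors are then $\alpha,\beta$.

Each crossing $c$ on $v$ becomes a pair of crossings, one on $v^+$ and one on $v$. Its element $y_c$ is replaced by $\Delta_{\alpha,\beta}(y_c)$. At a positive crossing this is coassociativity. At a negative crossing we also use $S(x_2)\otimes S(x_1)=\Delta S(x)$.

Let $a$ and $b$ be the old products along $u$ and $v$. Since $\Delta$ is multiplicative, the factor $T(a)T(b)$ becomes $T(ab_1)T(b_2)$. These are equal by (4).

*A lower circle $l$ slides over $m$.* Choose orientations so that at positive crossings an upper circle meets $m^+$ just before $m$. The circle $l'$ carries $\Delta_l(C_1)\otimes\Delta_m(C_2)$, with $C_1,C_2$ of degree $1$. The circle $m$ carries $\Delta_m(C')$, where $C'$ is a second copy of $C$.

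At twin crossings $c^+\in m^+$ and $c\in m$, the upper circle reads $x_{c^+}x_c$ if they are positive. If they are negative, it reads $S(x_c)S(x_{c^+})=S(x_{c^+}x_c)$. So the twins act as a single crossing carrying $x_{c^+}x_c$.

Since $\Delta_m$ is multiplicative, the slide therefore replaces $(\Delta_l\otimes\Delta_m)(C\otimes C')$ by $(\Delta_l\otimes\Delta_m)(C_1\otimes C_2C')$. These are equal by Corollary 3(ii).

**Stabilization.** The new factor is $T(C)=T(S(C))=d$. ∎

Proposition 4 holds for all colored systems, not just Heegaard diagrams. The next lemma takes advantage of this.

**Lemma 5.** *For a colored Heegaard diagram and $\beta\in G$, replacing every color $\alpha_u$ by $\beta\alpha_u\beta^{-1}$ preserves $Z$.*

*Proof.* Add an upper circle $t$ bounding a small disc $R$ that misses $U\cup L$. Give it color $\beta$, and orient it so that a path leaving $R$ reads $\beta$. This multiplies $Z$ by $T(1_\beta)=d$.

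Cutting $\Sigma$ along the original upper circles gives a sphere with $2g$ holes. Join $t$ to the $2g$ boundary circles by disjoint bands, and slide $t$ along each band in turn. Thus $t$ slides over each $u$ once from each side. The region $R$ grows into the union of the disc, the bands and collars of all the holes. Its complement is a disc bounded by $t$.

A short path crossing $u$ positively now enters $R$, crosses $u$, and leaves $R$. Its word is unchanged, so the new color $\alpha_u'$ satisfies $\beta^{-1}\alpha_u'\beta=\alpha_u$.

Finally, shrink $t$ inside the complementary disc until it misses $L$, and delete it. This divides $Z$ by $d$. ∎

## 4. Proof of the theorem

Fix a path component $P$ of $\tilde M$. For a Heegaard diagram $D$ of $M$ with oriented circles, call a section $s:\Sigma\setminus U\to P$ of $\xi$ a *gauge*.

The set $\Sigma\setminus U$ is connected. It lies in a simply connected subset of $M$, namely the upper handlebody minus its discs. Hence each point of $P$ over $\Sigma\setminus U$ lies on exactly one gauge.

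A gauge colors $D$ by its jumps: continuing $s$ positively across $u$ leads to $\alpha_us$. By equivariance, for a path $\gamma$ in $\Sigma$ transverse to $U$ and with ends off $U$,

$$\text{the lift of $\gamma$ that starts on $s$ ends on $w(\gamma)s$.}\tag{8}$$

Lower circles bound discs in $M$, so $w(l)=1$. We thus have a colored system, and we put $K(D,s)=d^{-g}Z(D)$. By Proposition 4, this does not depend on the orientations of the circles.

If $s(p)=\tilde p$, then (8) gives $\alpha_u=f(\gamma_u)$, so $K(D,s)=K_H(\xi,\tilde p)$. We show that $K(D,s)$ depends only on $\xi$ and $P$.

**Independence of $s$.** Any other gauge has the form $\beta s$, and its colors are $\beta\alpha_u\beta^{-1}$. For $q\in\Sigma\setminus U$, join $s(q)$ to $\beta s(q)$ by a path in $P$. Since $\pi_1(\Sigma)\to\pi_1(M)$ is onto, the projection of this path is homotopic to a loop $\gamma$ in $\Sigma$.

By (8), $\beta=w(\gamma)$. So $\beta$ lies in the subgroup $\Gamma$ generated by the colors of $s$, and the colors of $\beta s$ also generate $\Gamma$. If $\Gamma\subset G$, the two values agree by Lemma 5. Otherwise both are zero.

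**Independence of $D$.** By the Reidemeister–Singer theorem it suffices to treat a single move. By the previous step, we may use any gauges before and after it.

- An ambient isotopy lifts to an equivariant isotopy of $\tilde M$ starting at the identity. The lift preserves $P$ and carries a gauge to a gauge with the same colors.
- An isotopy or slide of lower circles leaves $s$ and the colors unchanged. An isotopy of $U$ is an ambient isotopy followed by an isotopy of $L$.
- For an upper slide, remove the band and the annulus from $\Sigma\setminus U$. What remains is connected, because the band joins two different holes. Choose gauges that agree there. By (8), paths with ends in this set keep their words. This is exactly the coloring rule for a slide.
- For a stabilization, choose gauges that agree outside the small ball. The old colors persist. The new color is $1$, because the new lower circle has word $1$.

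In each case Proposition 4 shows that $d^{-g}Z$ is unchanged. Write $K(\xi,P)$ for the common value.

An equivalence of bundles carries a diagram with a gauge to a diagram with a gauge, preserving crossings, signs and colors. This proves **(a)** and **(b)**.

Every component of $\tilde M$ has the form $\beta P$. If $s$ is a gauge for $P$, then $\beta s$ is a gauge for $\beta P$, with colors $\beta\alpha_u\beta^{-1}$. Lemma 5 now gives **(d)**.

It remains to prove **(c)**. If the monodromy is surjective, then $\tilde M$ is connected and (b) applies. If $\pi$ is abelian, conjugation does not change the colors.

Suppose that $H$ is crossed. Then $\varphi_\beta$ preserves $T$ and $C$, since they are defined as traces of the structure maps. It also commutes with $S$. Indeed, $S'=\varphi_\beta^{-1}S\varphi_\beta$ satisfies (1), so

$$S(x)=S(x_1)\,x_2\,S'(x_3)=S'(x).$$

Conjugating the colors by $\beta$ therefore replaces each $y_c$ by $\varphi_\beta(y_c)$, which leaves $Z$ unchanged. ∎

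**Remark.** The condition $\beta\in G$ in (d) cannot be dropped. Let $G$ be a non-normal subgroup of $\pi$. Put $H_\alpha=\Bbbk$ for $\alpha\in G$ and $H_\alpha=0$ otherwise, with the identity as every structure map between nonzero spaces. Then $K_H$ equals $1$ if the monodromy takes values in $G$, and $0$ otherwise.

Choose $\alpha\in G$ and $\beta\in\pi$ with $\beta\alpha\beta^{-1}\notin G$. The bundle over $S^1\times S^2$ with monodromy $\alpha$ at $\tilde p$ has $K_H(\xi,\tilde p)=1$ and $K_H(\xi,\beta\tilde p)=0$.

## References

[K1] G. Kuperberg, *Involutory Hopf algebras and 3-manifold invariants*, Internat. J. Math. 2 (1991), 41–66. arXiv:math/9201301.

[K2] G. Kuperberg, *Noninvolutory Hopf algebras and 3-manifold invariants*, Duke Math. J. 84 (1996), 83–129.

[KR] L. H. Kauffman and D. E. Radford, *On two proofs for the existence and uniqueness of integrals for finite-dimensional Hopf algebras*, arXiv:math/9911081.

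[KV] R. Kashaev and A. Virelizier, *Generalized Kuperberg invariants of 3-manifolds*, arXiv:1805.00413.

[La] F. Laudenbach, *A proof of Reidemeister–Singer's theorem by Cerf's methods*, Ann. Fac. Sci. Toulouse Math. 23 (2014), 197–221. arXiv:1202.1130.

[LR] R. G. Larson and D. E. Radford, *Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple*, J. Algebra 117 (1988), 267–289.

[SV] K. Sözer and A. Virelizier, *Quantum invariants of flat 2-bundles over 3-manifolds*, arXiv:2605.22405.

[V1] A. Virelizier, *Involutory Hopf group-coalgebras and flat bundles over 3-manifolds*, arXiv:math/0206254.

[V2] A. Virelizier, *Hopf group-coalgebras*, J. Pure Appl. Algebra 171 (2002), 75–122. arXiv:math/0012073.

[VD] A. Van Daele, *The Haar measure on finite quantum groups*, Proc. Amer. Math. Soc. 125 (1997), 3489–3500.
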